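\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uk}{\underline{k}}
\newcommand{\udots}{\reflectbox{$\ddots$}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title{Quadric Cones and Non-Perverse Parity Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

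\begin{abstract}
We give a short proof of McNamara's theorem that, for every prime, parity sheaves on Schubert varieties can be arbitrarily far from perverse.
\end{abstract}

\maketitle

\section{Introduction}

Parity sheaves, defined in \cite{parity}, take over the role of intersection cohomology sheaves when the coefficient field $k$ has positive characteristic. A constructible complex\footnote{Varieties are complex and carry the classical topology. Functors are derived, and cohomology has coefficients in $k$. The intersection cohomology sheaf $\IC(X)$ is normalised to be perverse.} is even (odd) if all its stalks and costalks lie in even (odd) degrees. It is parity if it is the sum of an even and an odd complex.

Let $B\subset GL_N(\C)$ be the group of upper triangular matrices, and stratify the flag variety $GL_N(\C)/B$ by Schubert cells. Each Schubert variety $X_w$ carries an indecomposable parity complex $\E_w$ that restricts to $\uk[\dim X_w]$ on the open cell \cite[Theorem 4.6]{parity}. Its stalks and costalks lie in degrees congruent to $\dim X_w$ modulo $2$. We need one further fact from the theory \cite[Proposition 2.11 and Theorem 2.12]{parity}:
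\begin{itemize}
\item[$(*)$] If $\Omega\subset X_w$ is a nonempty open union of cells, then $\E_w|_\Omega$ is, up to isomorphism, the only indecomposable parity complex on $\Omega$ that restricts to $\uk[\dim X_w]$ on the open cell.
\end{itemize}

Libedinsky and Williamson \cite{lw} found a non-perverse $\E_w$ in characteristic two. McNamara \cite{mcn} then found examples in every positive characteristic, with arbitrarily high perverse cohomology. Baine and Tubbenhauer \cite{bt} have since deduced from these examples that, for a fixed prime and large $N$, almost no $\E_w$ is perverse.

The only proof of McNamara's theorem that we know of is the original one. It resolves a slice in the Schubert variety, computes an Euler class, and shows that an intersection form loses rank modulo $p$. One must then decide which summand of the pushforward is responsible. That step uses $p$-adic coefficients, equivariant parity sheaves on a stack of quiver representations, a symmetry argument and further resolutions.

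We avoid all of this by resolving less. The slice is the image of a bundle over $\PP^{q-1}\times\PP^{q-1}$ whose fibre is a product of $l$ quadric cones, and we leave these cones singular. Away from the origin, the intersection cohomology sheaf of the bundle pushes forward to the parity sheaf, with no other summands. At the origin the K\"unneth formula produces the $l$-th power of a class of degree two. We never need to know which class it is.

The examples, the slice and the appeal to the Frobenius identity are due to McNamara, and our bundle is what remains of his resolution after forgetting $l$ of its $l+2$ projective spaces. For $l=2$ the slice is the singularity of Kashiwara and Saito \cite{ks}, as generalised by Polo; see \cite[Example 1.14]{icm}. The computation of slices by rank conditions follows \cite[\S 3]{cell}. No result of \cite{mcn} is assumed.

\section{Statement of the result}

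Fix a prime $p$, a power $q$ of $p$ and an integer $l$ with $3\leq l\leq q$. Put $k=\F_p$ and $N=(l+2)q$. Let $y\in S_N$ be the involution that exchanges $1$ with $N-q$ and $q+1$ with $N$, and is otherwise given by
\[
y(j)=\begin{cases}
q+2-j &\text{if } 1<j\leq q,\\
N+1-j+\epsilon_j &\text{if } q+1<j<N-q,\\
2N-q-j &\text{if } N-q<j<N.
\end{cases}
\]
Here $\epsilon_j=1$ if $j\equiv 1\pmod q$, $\epsilon_j=-1$ if $j\equiv 0\pmod q$, and $\epsilon_j=0$ otherwise. This is the permutation of \cite{mcn}. For $q=l=3$ its values are
\[
12,3,2\mid 15,11,9\mid 10,8,6\mid 7,5,1\mid 14,13,4.
\]

\begin{theorem}[McNamara]\label{main}
We have $\E_y\not\cong{}^p\tau_{\leq l-3}(\E_y)$, where ${}^p\tau$ denotes perverse truncation. In particular, $\E_y$ is not perverse.
\end{theorem}

\section{Quadric cones}\label{sec:cones}

We use the following standard fact \cite[Proposition 3.7.5]{sheaves}. Suppose that $\cK$ is a complex on a closed cone in a vector space, with cohomology sheaves that are locally constant along the orbits of scaling. Then the cohomology of $\cK$ is its stalk at the vertex, and the compactly supported cohomology of $\cK$ is its costalk there.

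Regard $\C^q$ as column vectors and $(\C^q)^*$ as row vectors. The quadric cone
\[
Q=\{(a,c)\in\C^q\times(\C^q)^*\mid ca=0\}
\]
is irreducible of dimension $2q-1$ and smooth away from its vertex. Let $Z=\PP((\C^q)^*)\times\PP(\C^q)$ and
\[
\cQ=\{([u],[v],au,vc)\mid ([u],[v])\in Z,\ (a,c)\in Q\}\subset Z\times\Mat_q(\C)^2.
\]
Choosing $u$ and $v$ locally on $Z$ shows that the projection $\rho\colon\cQ\to Z$ is a Zariski locally trivial bundle with fibre $Q$. Let $s$ be its zero section, and put $\cF=\IC(\cQ)[2-2q]$. Locally over $Z$, this complex is $\uk\boxtimes\IC(Q)$. Away from the zero section it is $\uk[2q-1]$.

\begin{lemma}\label{lem:quadric}
There are isomorphisms
\[
s^*\cF\cong\uk[2q-1]\oplus\uk[1],\qquad \rho_!\cF\cong\uk[1-2q]\oplus\uk[-1].
\]
\end{lemma}

\begin{proof}
In coordinates where the form $ca$ is a sum of squares, the points of $Q$ are the vectors $\xi+i\eta$ with $\xi,\eta\in\R^{2q}$ orthogonal and of equal length. So $Q\setminus\{0\}$ is homotopy equivalent to the unit tangent bundle of $S^{2q-1}$. This sphere bundle has a section, so it has the Betti numbers of $S^{2q-1}\times S^{2q-2}$. The stalk of $\IC(Q)$ at the vertex is the part of this cohomology below degree $2q-1$, shifted by $2q-1$. It is therefore $k$ in degrees $1-2q$ and $-1$, and zero elsewhere. This stalk is also $H^*(Q,\IC(Q))$, so by duality $H^*_c(Q,\IC(Q))$ is $k$ in degrees $2q-1$ and $1$, and zero elsewhere.

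Thus $s^*\cF$ and $\rho_!\cF$ each have two nonzero cohomology sheaves, which are local systems of rank one in the stated degrees. They are constant because $Z$ is simply connected, and the extension between them lies in $H^{2q-1}(Z)=0$.
\end{proof}

Now take $l$ copies and set
\[
Y'=\cQ\times_Z\cdots\times_Z\cQ,\qquad \cG=(\cF\boxtimes_Z\cdots\boxtimes_Z\cF)[2q-2].
\]
The variety $Y'$ is irreducible of dimension $n=2q-2+l(2q-1)$, and we regard $Z$ as its zero section. Note that $n\equiv l\pmod 2$. Locally over $Z$, the complex $\cG$ is $\uk[2q-2]\boxtimes\IC(Q)^{\boxtimes l}$. Hence $\cG\cong\IC(Y')$, and its stalks lie in degrees congruent to $l$ modulo $2$.

The next result supplies a class of the opposite parity. It is the only place where the characteristic matters.

\begin{proposition}\label{prop:odd}
The group $H^{l-1}_c(Y'\setminus Z,\cG)$ is nonzero.
\end{proposition}

\begin{proof}
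By the long exact sequence of a closed subset, it suffices to show that the restriction map
\[
\theta\colon H^{l-2}_c(Y',\cG)\to H^{l-2}(Z,\cG|_Z)
\]
is not surjective. Applying $\rho_!$ to $\cF\to s_*s^*\cF$ gives a morphism $\phi\colon\rho_!\cF\to s^*\cF$. By the K\"unneth formula, $\theta$ is the map that $\phi^{\otimes l}$ induces on $H^{2q+l-4}(Z,-)$.

Fix splittings as in Lemma \ref{lem:quadric}, and let
\[
t\in\Hom(\uk[-1],\uk[1])=H^2(Z)
\]
be the corresponding component of $\phi$. One summand of $(\rho_!\cF)^{\otimes l}$ is $\uk[-l]$. All the others are sheaves placed in degree at least $2q+l-2$, so they contribute nothing to $H^{2q+l-4}$. If we follow $\theta$ by the projection coming from the summand $\uk[l]$ of $(s^*\cF)^{\otimes l}$, we therefore obtain
\begin{equation}\label{power}
\pm t^l\colon H^{2q-4}(Z)\to H^{2q+2l-4}(Z).
\end{equation}

We have $H^*(Z)=k[h_1,h_2]/(h_1^q,h_2^q)$ with $h_1,h_2$ of degree two. Since $q$ is a power of $p$, the $q$-th power map is additive, so the ideal $(h_1^q,h_2^q)$ is unchanged by any invertible linear change of variables. We may thus assume that $t$ is a scalar multiple of $h_1$. The monomial $h_1^{l-1}h_2^{q-1}$ has degree $2q+2l-4$. It is nonzero as $l\leq q$, and it is not a multiple of $h_1^l$. So \eqref{power} is not surjective, and neither is $\theta$.
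\end{proof}

\section{Geometry}

Identify $w\in S_N$ with the matrix that has ones in the positions $(w(j),j)$. Let $J$ be the $q\times q$ antidiagonal permutation matrix, and consider the matrices
\[
g=\begin{pmatrix}
J&0&0&\cdots&0&0\\
A_l&0&0&\cdots&J&0\\
\vdots&\vdots&\vdots&\udots&\vdots&\vdots\\
A_2&0&J&\cdots&0&0\\
A_1&J&0&\cdots&0&0\\
D&C_1J&C_2J&\cdots&C_lJ&J
\end{pmatrix}
\]
with $A_i,C_i,D\in\Mat_q(\C)$. Let $x$ be the permutation obtained by setting all $A_i$, $C_i$ and $D$ to zero. The matrices $g$ are exactly those that have a one wherever $x$ does, and zeros above and to the right of each such one. So $g\mapsto gB$ identifies them with the opposite Schubert cell through $x$.

Let $Y$ be the intersection of this opposite cell with $X_y$. Write $A$ for the $lq\times q$ matrix obtained by stacking the $A_i$, and $C$ for the $q\times lq$ matrix $(C_1\ \cdots\ C_l)$.

\begin{lemma}\label{lem:slice}
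The slice $Y$ is cut out by the conditions
\[
D=0,\qquad C_iA_i=0\quad(1\leq i\leq l),\qquad \rank A\leq 1,\qquad\rank C\leq 1.
\]
\end{lemma}

\begin{proof}
The flag $gB$ lies in $X_y$ if and only if every southwest corner submatrix of $g$ has rank at most that of the same corner of $y$ \cite[\S 10.5]{fulton}. Only corners made of whole $q\times q$ blocks matter. Indeed, $y$ is decreasing on each block of indices. So as a corner of $y$ is widened through a block column, its rank first rises by one at each step and then stays constant. Each inequality therefore follows from one of the two at the ends of the block column. The same applies to rows, since $y=y^{-1}$.

Number the block rows $0,\ldots,l+1$ from the bottom and the block columns $0,\ldots,l+1$ from the left. Let $g_{ij}$ be the corner of $g$ formed by the block rows up to $i$ and the block columns up to $j$, and define $y_{ij}$ likewise. There is no condition if $i$ or $j$ equals $l+1$. For $0\leq i,j\leq l$, the $(i,j)$ block of $y$ has one nonzero entry if $|i-j|=1$, has $q-2$ if $i=j\geq 1$, and has none otherwise. Hence
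\[
\rank y_{ii}=qi,\qquad \rank y_{ij}=q\min(i,j)+1\quad(i\neq j).
\]
Using the blocks $J$ as pivots, we find
\[
\rank g_{ii}=qi+\rank(D-C_1A_1-\cdots-C_iA_i).
\]
So the conditions with $i=j$ say that $D$ and all the products $C_iA_i$ vanish. Given this, $\rank g_{ij}-q\min(i,j)$ is the rank of the submatrix of $A$ formed by $A_{j+1},\ldots,A_i$ if $i>j$, and of the submatrix of $C$ formed by $C_{i+1},\ldots,C_j$ if $i<j$. The remaining conditions therefore amount to $\rank A\leq1$ and $\rank C\leq 1$.
\end{proof}

If $A_i=a_iu$ and $C_i=vc_i$, then $C_iA_i=(c_ia_i)vu$. So the variety $Y'$ of \S\ref{sec:cones} consists of the tuples $([u],[v],A,C)$ such that $(A,C)\in Y$, the rows of $A$ are multiples of $u$, and the columns of $C$ are multiples of $v$. Let
\[
\pi\colon Y'\to Y
\]
be the map that forgets $[u]$ and $[v]$. It is proper and surjective, and $\pi^{-1}(0)=Z$. It is an isomorphism over the dense open set $V$ on which $A$ and $C$ are both nonzero. In particular $\dim Y=n$. Put $Y^\circ=Y\setminus\{0\}$.

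\begin{lemma}\label{lem:small}
The restriction of $\pi_*\cG$ to $Y^\circ$ is $\IC(Y^\circ)$, and its stalks lie in degrees congruent to $l$ modulo $2$.
\end{lemma}

\begin{proof}
Both statements hold over $V$. At the other points of $Y^\circ$ exactly one of $A$ and $C$ vanishes, and transposition exchanges the two cases. So consider the locus where $C=0$ and exactly $r\geq 1$ of the $A_i$ are nonzero. It is open in the space of $rq\times q$ matrices of rank one, so it has dimension $rq+q-1$.

The fibre of $\pi$ over a point of this locus is the $\PP^{q-1}$ of choices of $[v]$. By Lemma \ref{lem:quadric}, the restriction of $\cG$ to the fibre is
\[
\uk[2q-2]\otimes\uk[2q-1]^{\otimes r}\otimes(\uk[2q-1]\oplus\uk[1])^{\otimes(l-r)}.
\]
Hence the stalk of $\pi_*\cG$ lies in degrees that are congruent to $l$ modulo $2$ and are at most $-r(2q-1)-(l-r)$. Adding the dimension of the locus to this bound gives
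\[
-(r-1)(q-2)-(l-1)<0.
\]
So $\pi_*\cG$ satisfies the strict support condition along $Y^\circ\setminus V$. It is Verdier self-dual because $\pi$ is proper, so it also satisfies the strict cosupport condition. These conditions characterise the intermediate extension of $\IC(V)$ \cite[Corollaire 1.4.24]{bbd}, which is $\IC(Y^\circ)$.
\end{proof}

\section{Reduction to the slice}

Let $m=\dim X_x$. By \cite[Lemma A.4]{kl}, the point $x$ has an open neighbourhood in $X_y$ isomorphic to $\C^m\times Y$, which meets each Schubert cell $S$ in $\C^m\times(S\cap Y)$. So $\dim X_y=m+n$, and a complex $\cK$ that is constructible with respect to the Schubert cells restricts on this neighbourhood to $\uk\boxtimes\cK|_Y$. Put
\[
\E=\E_y|_Y[-m].
\]
The stalks and costalks of $\E$ then lie in degrees congruent to $n$, and hence to $l$, modulo $2$.

\begin{lemma}\label{lem:punctured}
There is an isomorphism $\E|_{Y^\circ}\cong\IC(Y^\circ)$.
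\end{lemma}

\begin{proof}
Let $\Omega\subset X_y$ be the union of the Schubert cells that meet $Y^\circ$. It is open, being the union of the $B$-translates of $\C^m\times Y^\circ$. On $\C^m\times Y^\circ$, the complex $\IC(\Omega)$ is $\uk[m]\boxtimes\IC(Y^\circ)$. This set meets every cell of $\Omega$, so by Lemma \ref{lem:small} all stalks of $\IC(\Omega)$ lie in degrees of a single parity. By self-duality the costalks lie in degrees of that same parity. Thus $\IC(\Omega)$ is a parity complex. It is a simple perverse sheaf, hence indecomposable, and $(*)$ gives $\IC(\Omega)\cong\E_y|_\Omega$. Now restrict to $Y^\circ$.
\end{proof}

\section{Fin}

\begin{proof}[Proof of Theorem \ref{main}]
The element $\diag(\lambda^{-1}I_q,I_{lq},\lambda I_q)$ of $B$ acts on $Y$ by $(A,C)\mapsto(\lambda A,\lambda C)$. So each scaling orbit lies in a Schubert cell, and $H^*_c(Y,\E)$ is the costalk of $\E$ at $0$. By parity it vanishes in degree $l-1$. Writing $\E_0$ for the stalk at $0$, we obtain an exact sequence
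\[
H^{l-2}(\E_0)\to H^{l-1}_c(Y^\circ,\E)\to H^{l-1}_c(Y,\E)=0.
\]
By Lemmas \ref{lem:punctured} and \ref{lem:small}, the middle term is $H^{l-1}_c(Y'\setminus Z,\cG)$. This is nonzero by Proposition \ref{prop:odd}. Therefore $H^{l-2}(\E_0)\neq 0$.

In other words, along the $m$-dimensional cell containing $x$, the stalks of $\E_y$ are nonzero in degree $l-2-m$. The stalks of ${}^p\tau_{\leq l-3}(\E_y)$ along this cell vanish above degree $l-3-m$, so the two complexes are not isomorphic.
\end{proof}

\begin{thebibliography}{JMW}

\bibitem[BT]{bt}
J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, preprint (2026), arXiv:2609.31781.

\bibitem[BBD]{bbd}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Fu]{fulton}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem[JMW]{parity}
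D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem[KSa]{ks}
M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem[KSc]{sheaves}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KL]{kl}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[LW]{lw}
N.~Libedinsky and G.~Williamson, \emph{A non-perverse Soergel bimodule in type $A$}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 853--858.

\bibitem[Mc]{mcn}
P.~J.~McNamara, \emph{Non-perverse parity sheaves on the flag variety}, Nagoya Math. J. \textbf{249} (2023), arXiv:1812.00178.

\bibitem[W1]{cell}
G.~Williamson, \emph{A reducible characteristic variety in type $A$}, in Representations of reductive groups, Progr. Math. 312, Birkh\"auser, 2015, arXiv:1405.3479.

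\bibitem[W2]{icm}
G.~Williamson, \emph{Parity sheaves and the Hecke category}, Proc. Int. Cong. of Math. (Rio de Janeiro, 2018), Vol.~1, arXiv:1801.00896.

\end{thebibliography}

\end{document}
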